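# Optimal repair bandwidth at high availability, and exactly when Cubic Codes are optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A file of size $M$ is stored on $n$ nodes so that any $k$ nodes recover it, and every node has about $n/k$ disjoint repair groups. Sahraei and Gastpar achieved asymptotic repair bandwidth $\frac{e}{e-1}\cdot\frac Mk$ with exact repair and $\frac43\cdot\frac Mk$ with functional repair, and asked for the best constants. We show that both best constants are $1$, by constructing linear exact-repair codes whose storage and repair bandwidth are both $(1+o(1))M/k$. We also determine all parameters for which their Cubic Codes are optimal in the fixed cluster model. With at least four complete clusters and $k\ge4$, Cubic Codes are suboptimal except in exactly eight cases.

## 1. Introduction

### 1.1 The model

We use the model of Sahraei and Gastpar [1]. Node $v\in[n]$ stores a function $X_v$ of a file of entropy $M$, with $H(X_v)\le\alpha$. Any $k$ nodes determine the file.

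A set $G\subseteq[n]\setminus\{v\}$ is an *exact repair group* for $v$ with bandwidth $\gamma$ if each $w\in G$ can send a function $Y_{w\to v}$ of $X_w$, of entropy at most $\gamma/|G|$, so that these messages determine $X_v$. The code has *availability* $t$ if every node has $t$ pairwise disjoint repair groups. In *functional repair*, the replacement need only preserve the recovery and repair properties. In both models, cut-set considerations give
$$\gamma\ge M/k. \tag{1}$$

The *Fixed Cluster Repair System* (FCRS) is a special architecture. Here $n=sd+s_0$, with
$$s\ge2,\qquad 1\le k\le d,\qquad 0\le s_0<\min(s,d).$$
There are $s$ complete clusters of size $d$ and a residual cluster of size $s_0$. Each node must be repairable from every complete cluster other than its own. Each helper sends at most $\beta=\gamma/d$.

A set $B$ of nodes has *type* $(b_1,\dots,b_{s+1})$ if it has $b_i$ nodes in cluster $i$. Put
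$$\Phi(B)=d^2\Big(1-\prod_i(1-b_i/d)\Big),\qquad \Phi^*=\min_{|B|=k}\Phi(B).$$
The exact-repair *Cubic Codes* of [1, Theorem 2] have bandwidth $\gamma_{cc}=dM/\Phi^*$.

### 1.2 Previous results

Let $k\to\infty$, $n/k\to\infty$ and $t\sim n/k$. The limiting values of $k\gamma/M$ are as follows.

| Construction | Repair | $k\gamma/M$ |
|---|---|---|
| Minimum-bandwidth regenerating codes [2, 3] | exact | $2$ |
| Cubic Codes [1] | exact | $e/(e-1)\approx1.582$ |
| Random linear codes for the FCRS [1] | functional | $4/3$ |
| **This paper** | **exact** | **$1$** |

Sahraei and Gastpar also proved the following converse, which we use.

**Theorem A** [1, Theorem 3]. *If $s\in\{2,3\}$ and $s_0=0$, every exact-repair code for the FCRS has $\gamma\ge\gamma_{cc}$.*

They proved the same bound for all parameters under repair-by-transfer [1, Theorem 4]. They left two problems open.

1. What is the optimal limit $c^*$ of $k\gamma/M$ over all architectures, for functional and for exact repair [1, Remarks 4 and 5]?
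2. Are Cubic Codes optimal for the FCRS with more than three clusters, or with a residual cluster [1, Sections V and VI]?

I know of no later improvement on either problem. Work on helper selection [4] and local regeneration [5] treats different repair requirements. Results on classical regenerating codes, including Tian's recent exact tradeoff for $d=k$ [6], require *every* $d$-set to be a repair group. The cut-set bound of [2] then forces the constant $2$.

### 1.3 New results

Logarithms are to base 2.

**Theorem 1.** *For every $\lambda\ge1$ there is a constant $C$ with the following property. If $k\ge C$ and $\sigma:=n/k\ge C$, there is a linear exact-repair code with availability $\lfloor\lambda n/k\rfloor$ and*
$$\alpha\le\gamma\le\frac Mk\left(1+C\,\frac{\log k}{\sqrt k}+C\,\frac{(\log\log\sigma)^3}{\log\sigma}\right).$$
*All repair groups have the same size, and each helper sends one field symbol.*

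With (1), this gives $c^*=1$ for both exact and functional repair, whatever the relative growth of $k$ and $n/k$. The improvement factors $0.79$ and $2/3$ of [1] over regenerating codes both become $1/2$, which is optimal. Section 4 shows that repair-by-transfer cannot beat $e/(e-1)$ in any architecture.

**Theorem 2.** *Cubic Codes minimize the exact-repair bandwidth of the FCRS if and only if one of the following holds:*

- *(a) $s_0=0$ and $\min(s,k)\le3$;*
- *(b) $s_0=0$, $s=4$, and either $k=5,\ d\le6$ or $k=6,\ d\le11$;*
- *(c) $s_0\ge1$ and $k\le\min(s,3)$.*

*In these cases they are optimal among all codes, linear or not. In every other case some linear code has $\gamma<\gamma_{cc}$.*

Both theorems use the following lemma, which turns incomplete repair into exact repair without increasing the bandwidth.

## 2. Completing an incomplete repair scheme

Fix the repair groups. A *scheme* over a finite field $K$ consists of:

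- a finite-dimensional space $V$, viewed as the linear forms in some independent symbols;
- a subspace $X_v\subseteq V$ for each node $v$;
- a subspace $Y_{w\to v}\subseteq X_w$ of dimension at most $\beta$ for each helper $w$ of $v$;
- integers $e_v\ge0$, called *deficiencies*, such that for every repair group $G$ of $v$,
$$\dim X_v-\dim(X_v\cap W_{v,G})\le e_v,\qquad\text{where } W_{v,G}=\sum_{w\in G}Y_{w\to v}.$$

Thus each group recovers all but at most $e_v$ symbols of node $v$. The missing part may depend on the group. Write $X_B=\sum_{v\in B}X_v$, and define the *net rank*
$$\nu(B)=\dim X_B-\sum_{v\in B}e_v.$$
Under direct sums of schemes, $\beta$, $e_v$ and $\nu$ all add.

**Lemma 3.** *Let $M$ be a positive integer with $\nu(B)\ge M$ whenever $|B|\ge k$. Over some finite extension of $K$, there is a linear exact-repair code for a file of $M$ symbols with the same repair groups. Each helper sends at most $\beta$ symbols, and node $v$ stores at most $\dim X_v$ symbols.*

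*Proof.* We use the deficiency form of Rado's theorem [7]: for subspaces $U_1,\dots,U_E$, the largest dimension of the span of vectors $u_i\in U_i$ is
$$\min_{I\subseteq[E]}\Big(\dim\sum_{i\in I}U_i+E-|I|\Big).$$

Let $E=\sum_ve_v$. We will choose $e_v$ vectors in each $X_v$. Let $Z_v$ be their span and $Z=\sum_vZ_v$. We require:

1. $X_v=(X_v\cap W_{v,G})+Z_v$ for each $v$ and each of its groups $G$;
2. $\dim(X_A+Z)\ge M+E$ for each $k$-set $A$.

Each single instance of condition 1 can be satisfied, by the definition of $e_v$.

For a single instance of condition 2, apply Rado's theorem in $V/X_A$ to the family with $e_v$ copies of the image of each $X_v$. Given a subfamily $I$, let $B$ consist of $A$ and the nodes represented in $I$. Then $|I|\le\sum_{v\in B}e_v$, so
$$\dim(X_B/X_A)+E-|I|\ \ge\ \nu(B)+E-\dim X_A\ \ge\ M+E-\dim X_A.$$
Hence this instance can be satisfied too.

Each instance is a lower bound on a matrix rank. Being satisfiable, it is implied by the nonvanishing of some nonzero polynomial in the coordinates of the chosen vectors. Over a large enough finite extension $F$ of $K$, all instances therefore hold at once.

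Pass to $\bar V=V/Z$. Condition 1 gives $\bar X_v\subseteq\bar W_{v,G}$. Condition 2 and $\dim Z\le E$ give $\dim\bar X_A\ge M$. After enlarging $F$ if necessary, the same polynomial argument gives a linear map $\pi:\bar V\to F^M$ that is surjective on every $\bar X_A$.

Identify $F^M$ with the linear forms in the file. Node $v$ stores the values of a basis of $\pi(\bar X_v)$, and helper $w$ sends the values of a basis of $\pi(\bar Y_{w\to v})$. Repair is exact, and any $k$ nodes recover the file. ∎

## 3. Proof of Theorem 1

Each node will store values of multivariate polynomials at random points. A value can be repaired along any line through its point, with a download only slightly larger than the value itself. Randomness makes the contents of every $k$ nodes almost independent.

### 3.1 Repair along a line

The next lemma is the Reed–Solomon trace repair of Tamo, Ye and Barg [9, Section II], which builds on Guruswami and Wootters [8]. We apply it on a line, as in the usual local decoding of Reed–Muller codes.

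**Lemma 4.** *Let $L=K(\zeta)$ have degree $\ell\ge2$ over the finite field $K$. Let $\Omega\subseteq K$ have size $\ell+m$, and fix $p,u\in L^m$. For polynomials $f$ over $L$ in $m$ variables of total degree at most $m$, the value $f(p)$ is a $K$-linear function of the symbols*
$$\operatorname{Tr}_{L/K}\!\left(\frac{f(p+(x-\zeta)u)}{x-\zeta}\right),\qquad x\in\Omega. \tag{2}$$

*Proof.* Write $f(p+(x-\zeta)u)=f(p)+(x-\zeta)g(x)$ with $\deg g<m$. For $x\in K$, expression (2) equals
$$\sum_{\tau\in\operatorname{Gal}(L/K)}\frac{\tau(f(p))}{x-\tau(\zeta)}+\tilde g(x),$$
where $\tilde g$ is obtained by taking the trace of each coefficient of $g$. Over the common denominator $\prod_\tau(x-\tau(\zeta))$, the numerator has degree less than $\ell+m$.

If all the symbols (2) vanish, this rational function is therefore zero. Its residue at $\zeta$ is $f(p)$, so $f(p)=0$. The claim follows by $K$-linearity. ∎

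The lemma allows $u=0$.

### 3.2 Parameters

Throughout, $k$ and $\sigma$ are sufficiently large in terms of $\lambda$. Set
$$\ell=\left\lfloor\min\Big\{\sqrt k,\ \frac{\log\sigma}{20(\log\log\sigma)^2}\Big\}\right\rfloor,\qquad m=\lceil4\log\ell\rceil,\qquad r=\ell+m,$$
$$t=\lfloor\lambda\sigma\rfloor,\qquad R=\Big\lfloor\frac{k}{8\lambda r}\Big\rfloor,\qquad \eta=\frac{800\lambda m}{\ell}.$$
Then $\ell$ is large, $r\le2\ell$ and $\eta<1/6$. Moreover,
$$Rrt\le\frac n8,\qquad R\ge\frac{k}{32\lambda\ell},\qquad \eta R\ge\frac{25mk}{\ell^2}\ge25m. \tag{3}$$

Let $y=\log\sigma/(2\ell m)$. Since $m\le5\log\log\sigma$, we have $y\ge2\log\log\sigma$. Put $q=2^{\lfloor y\rfloor}$, $K=\mathbb F_q$, $L=\mathbb F_{q^\ell}=K(\zeta)$ and $Q=|L|^m$. From $y/2\le\lfloor y\rfloor\le y$ we get
$$q\ge\log\sigma\ge r,\qquad |L|\ge\sigma^{1/(4m)},\qquad Q\le\sqrt\sigma\le t. \tag{4}$$
Fix $\Omega\subseteq K$ of size $r$.

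### 3.3 Storage

For $j,h\in[R]$, let $f_{j,h}$ be a multilinear polynomial over $L$ in $m$ variables. All coefficients are independent symbols. Each polynomial has $D=2^m\ge\ell^4$ coefficients.

There are $R$ rounds. In round $j$, each node receives an independent uniform *label* $(h,p)\in[R]\times L^m$ and stores $f_{j,h}(p)$. In total, each node stores $R\ell$ symbols of $K$.

### 3.4 Repair groups

For each node $v$ we build $t$ disjoint groups, adding $r$ nodes to each group in every round. All choices follow a fixed rule, so they depend only on the rounds so far.

Call $w\ne v$ *fresh* for $(v,j)$ if it was not put in a group of $v$ before round $j$. By (3), at least $n-1-n/8\ge n/2$ nodes are fresh.

Let $(h,p)$ be the label of $v$ in round $j$. Call $(v,j)$ *good* if, for every $p'\in L^m$, at least $n/(4RQ)$ fresh nodes have label $(h,p')$ in round $j$. Otherwise call it *bad*.

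*Good pairs.* Choose $u_1,\dots,u_t\in L^m$ with no value used more than $\lceil t/Q\rceil\le2t/Q$ times. For each $i\in[t]$ and $x\in\Omega$, add to group $i$ a fresh node with label
$$(h,\ p+(x-\zeta)u_i).$$
For fixed $x$, the map $u\mapsto p+(x-\zeta)u$ is a bijection. So each label is requested at most $2rt/Q\le n/(4RQ)$ times, and the added nodes can all be distinct. Each sends its symbol (2). By Lemma 4, every group recovers the value that $v$ stores in round $j$.

*Bad pairs.* Distribute any $rt$ fresh nodes equally among the groups. They send zero.

This is a scheme over $K$ with $\beta=1$ and groups of size $Rr$. We take $e_v$ to be $\ell$ times the number of bad pairs $(v,j)$.

To count bad pairs, condition on the earlier rounds and on the label of $v$ in round $j$. The number of fresh nodes with a given label is binomial with mean
$$\mu\ge\frac{n}{2RQ}\ge8\sqrt\sigma,$$
where we used $R\le k/16$ and (4). By Chernoff's bound, it is below $\mu/2$ with probability at most $e^{-\mu/8}\le e^{-\sqrt\sigma}$. The expected number of bad pairs is thus at most
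$$nRQ\,e^{-\sqrt\sigma}\le kR\,\sigma^{3/2}e^{-\sqrt\sigma}.$$
Since $\eta\ge1/\log\sigma$, Markov's inequality shows that, with probability at least $3/4$,
$$\sum_ve_v\le\eta\ell kR. \tag{5}$$

### 3.5 Every $k$ nodes are almost independent

Fix a $k$-set $A$ and reveal its $kR$ labels one at a time. Each step gives an $L$-linear form $f_{j,h}(p)$ in the coefficients. Call the step a *loss* if this form lies in the $L$-span of the earlier ones. A loss has *type I* if the earlier forms determine $f_{j,h}$ completely, and *type II* otherwise.

We use a standard tail bound. Suppose that at each of $N$ steps an event has conditional probability at most $\theta\le\eta/e$, given the past. With $z=\lceil\eta N\rceil$, the probability that it occurs at least $\eta N$ times is at most
$$\binom Nz\theta^z\le(e\theta/\eta)^{\eta N}. \tag{6}$$
We take $N=kR$.

*Type II.* Condition on the past and on $h$. If $f_{j,h}$ is not yet determined, some nonzero multilinear polynomial vanishes at all its earlier evaluation points. A loss requires this polynomial to vanish at $p$ too. By the Schwartz–Zippel lemma, we may take $\theta=m/|L|$. Since $|L|\ge2^\ell\ge\ell^2$, (4) gives
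$$e\theta/\eta\le\ell/|L|\le|L|^{-1/2}\le\sigma^{-1/(8m)}.$$
By (3), the bound (6) is at most $\sigma^{-3k}$.

*Type I.* These losses cannot occur if $k\le D$, so suppose $k>D\ge\ell^4$. Then $\ell$ is given by the second term in its definition, so $\ell^2\ge\log\sigma$. By (3), $\eta R\ge25\log\sigma$.

In any round, at most $k/D$ of the $R$ polynomials are completely determined. So we may take $\theta=k/(DR)\le32\lambda/\ell^3$. Then $e\theta/\eta\le1/2$, and (6) is again at most $\sigma^{-3k}$.

There are $\binom nk\le(e\sigma)^k\le\sigma^{2k}$ sets $A$. Hence, with probability at least $1-2\sigma^{-k}$, every $A$ has at most $2\eta kR$ losses. Counting dimensions over $K$, we then have
$$\dim X_A\ge(1-2\eta)\ell kR\qquad\text{for all }|A|=k. \tag{7}$$

### 3.6 Conclusion

Fix labels satisfying both (5) and (7). Then $\nu(B)\ge(1-3\eta)\ell kR$ whenever $|B|\ge k$. Lemma 3 gives an exact-repair code with availability $t$ and
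$$M=\lceil(1-3\eta)\ell kR\rceil,\qquad\alpha=R\ell,\qquad\gamma=Rr.$$
Therefore
$$\frac{k\gamma}{M}\le\frac{1+m/\ell}{1-3\eta}=1+O_\lambda\Big(\frac{\log\ell}{\ell}\Big).$$
Substituting the value of $\ell$ proves Theorem 1. ∎

## 4. Repair-by-transfer cannot beat $e/(e-1)$

We use Han's inequality in the following form. If $Y=(Y_1,\dots,Y_d)$ and $S$ is a uniform $b$-subset of $[d]$, then for any random variable $Z$,
$$\mathbb E_S\,H(Y\mid Y_S,Z)\le(1-b/d)\,H(Y\mid Z). \tag{8}$$

**Proposition 5.** *Suppose that every repair message $Y_{w\to v}$ is a function of $X_v$. This holds under repair-by-transfer, and whenever $H(X_v)=\gamma$ for all $v$. If $k\to\infty$, $n/k\to\infty$ and $t\sim n/k$, then, for any choice of repair groups,*
$$\gamma\ge\Big(\frac e{e-1}-o(1)\Big)\frac Mk.$$

*Proof.* Let $S_p$ contain each node independently with probability $p$. The content $X_v$ and the messages from any one of its groups determine each other. By (8), averaged over $b$, conditioning on the members of $S_p$ in one group multiplies the expected conditional entropy of $X_v$ by at most $1-p$. The groups are disjoint, so
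$$\mathbb E\,H(X_v\mid X_{S_p\setminus\{v\}})\le(1-p)^t\gamma.$$
Consequently,
$$\frac{d}{dp}\,\mathbb E\,H(X_{S_p})=\sum_v\mathbb E\,H(X_v\mid X_{S_p\setminus\{v\}})\le n\gamma(1-p)^t.$$
Integrate up to $p=(k+k^{2/3})/n$. By Chebyshev's inequality, $|S_p|\ge k$ with probability $1-o(1)$. Hence
$$(1-o(1))M\le n\gamma\,\frac{1-(1-p)^{t+1}}{t+1}=(1-e^{-1}+o(1))\,k\gamma.\qquad∎$$

## 5. Theorem 2: codes that beat Cubic Codes

In this section $k\ge2$. We write $(i,a)$ for node $a$ of cluster $i$. Fix a finite field $K$ with distinct elements $\omega_1,\dots,\omega_d$.

### 5.1 Reduction to critical sets

The *cubic scheme* of [1] has an independent symbol at each point of $[d]^{s+1}$. Node $(i,a)$ stores the symbols whose $i$th coordinate is $a$. A helper sends the symbols it shares with the failed node. All deficiencies are zero, $\beta=d^{s-1}$, and $\nu(B)=\beta\Phi(B)$. On the complete clusters alone we can use $[d]^s$ instead, with $\beta=d^{s-2}$.

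Call a $k$-set $B$ *critical* if $\Phi(B)=\Phi^*$. Since $2\le k\le d$, we have $\Phi^*<d^2$, so critical sets have all $b_i<d$. Moving one node between clusters shows that, for a critical set,
$$b_i\le b_j+1\quad\text{unless } j=s+1\text{ and } b_{s+1}=s_0. \tag{9}$$

**Lemma 6.** *If some scheme satisfies $\nu(B)>\beta\Phi^*$ for all critical $B$, then there is a linear exact-repair code with $\gamma<\gamma_{cc}$.*

*Proof.* The function $\Phi$ is monotone, and adding a node to a critical set strictly increases it. So $\Phi(B)>\Phi^*$ for every noncritical $B$ with $|B|\ge k$.

Take the direct sum of the given scheme with $N$ copies of the cubic scheme. On critical sets, $\nu(B)-\beta\Phi^*$ is unchanged and positive. On all other sets with $|B|\ge k$, it tends to infinity with $N$. For large $N$, Lemma 3 gives a code with $M>\beta\Phi^*$. Its bandwidth is $d\beta<dM/\Phi^*=\gamma_{cc}$. ∎

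### 5.2 No residual cluster

Let $s_0=0$ and $s,k\ge4$. By (9), the critical sets are those with every $b_i\in\{\lfloor k/s\rfloor,\lceil k/s\rceil\}$ for $i\le s$.

Fix an integer $1\le c\le d$. The *pair scheme* is defined as follows. For each pair of clusters $i<j$, take a $d\times d$ matrix $U$ and a polynomial $T(x,y)$ of degree less than $c$ in each variable. All entries and coefficients, over all pairs, are independent symbols.

- Node $(i,a)$ stores row $a$ of $U$.
- Node $(j,b)$ stores column $b$ of the matrix $\big(U_{ab}+T(\omega_a,\omega_b)\big)_{a,b}$.

When one of these two nodes helps the other, it sends its $(a,b)$ entry. Thus $\beta=1$.

A failed node learns its $d$ symbols for this pair up to the evaluations of a univariate polynomial of degree less than $c$. It also stores $(s-2)d$ symbols for other pairs. So we may take $e_v=(s-2)d+c$.

For a set $B$, the pair $i<j$ contributes
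$$b_id+b_j(d-b_i)+\min(b_i,c)\min(b_j,c)$$
to $\dim X_B$. The three terms count the known rows, the known column entries outside those rows, and the rank of the evaluations of $T$ on a $b_i\times b_j$ grid. Summing over pairs gives
$$\nu(B)=d|B|-\Lambda,\qquad \Lambda=c|B|+\sum_{i<j}\big(b_ib_j-\min(b_i,c)\min(b_j,c)\big). \tag{10}$$

For the critical type, which does not depend on $d$, put $\Psi(d)=kd-\Phi^*$. By Lemma 6, it suffices to find $c$ with $\Psi(d)>\Lambda$. Telescoping the product in $\Phi$ twice gives
$$\Psi(d)=\sum_{i<j}b_ib_j\prod_{h<i}(1-b_h/d).$$
Hence $\Psi$ is nondecreasing for $d\ge k$, and
$$\Psi(d)\ge\Psi(k)=k^2\prod_i(1-b_i/k).$$

Suppose first that $\lceil k/s\rceil\le0.3k$. Take $c=\lceil k/s\rceil$, so that $\Lambda=kc\le0.3k^2$. By concavity of the logarithm, $1-x\ge0.7^{x/0.3}$ on $[0,0.3]$. Therefore
$$\Psi(d)\ge0.7^{10/3}k^2>0.3k^2\ge\Lambda,$$
because $0.7^{10}>0.028>0.3^3$.

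Otherwise, $z=\lceil k/s\rceil$ satisfies $s(z-1)+1\le k<10z/3$. With $s,k\ge4$, this forces $2\le z\le4$ and leaves five pairs $(s,k)$.

| $(s,k)$ | Critical type | $c$ | $\Lambda$ | $\Psi(d)$ | $\Psi(d)>\Lambda$ for |
|---|---|---|---|---|---|
| $(4,13)$ | $(4,3,3,3)$ | 4 | 52 | $\ge9000/169$ | all $d\ge k$ |
| $(4,9)$ | $(3,2,2,2)$ | 2 | 24 | $\ge686/27$ | all $d\ge k$ |
| $(5,6)$ | $(2,1,1,1,1)$ | 1 | 10 | $\ge625/54$ | all $d\ge k$ |
| $(4,5)$ | $(2,1,1,1)$ | 1 | 8 | $9-7/d+2/d^2$ | $d\ge7$ |
| $(4,6)$ | $(2,2,1,1)$ | 2 | 12 | $13-12/d+4/d^2$ | $d\ge12$ |

This covers every case with $s_0=0$ outside (a) and (b).

**Example.** Let $s=k=d=4$, where $\gamma_{cc}=64M/175$. Add the cubic scheme on $[4]^4$ to the pair scheme with $c=1$. Then $\gamma=68$ and
$$\nu(B)=256-\prod_{i=1}^4(4-b_i)+3|B|-\sum_{i<j}\max(b_ib_j-1,0).$$
On $[1,4]^4$ this is affine in each variable, and its values at the vertices are $187,268,259,241,214$. If some $b_i=0$ and $N=|B|$, then $4\le N\le12$ and
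$$\nu(B)\ge256-4(4-N/3)^3+3N-N^2/3>186.$$
Lemma 3 gives $M=187$. So $\gamma=4M/11<64M/175$.

### 5.3 A nonempty residual cluster

Let $s_0\ge1$. Outside case (c), either $4\le k\le s$ or $k>s$.

**Case $4\le k\le s$.** Here $\Phi^*=d^2(1-(1-1/d)^k)$. This is also its value for $s+1\ge5$ complete clusters. Take the code of Section 5.2 for that system and delete $d-s_0$ nodes from the last cluster.

**Case $k>s$.** By (9), every critical type has all $b_i\ge1$.

All critical types are rearrangements of one another. Indeed, if one has $b_{s+1}<s_0$, then its entries differ by at most one. It then minimizes $\Phi$ even without the constraint $b_{s+1}\le s_0$, so every critical type has this property. Otherwise all critical types have $b_{s+1}=s_0$, and their first $s$ entries differ by at most one.

Let $c<d$ be the common largest entry. We claim that every critical type satisfies
$$\prod_{i\le s}(1-b_i/d)<1-c/d. \tag{11}$$
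If $b_i=c$ for some $i\le s$, this holds because $s\ge2$ and all entries are positive. Otherwise, (9) shows that the type is $(c-1,\dots,c-1,c)$. Then $s>s_0\ge c\ge2$, so $s\ge3$ and $0<x:=(c-1)/d<1/4$. The product is at most $(1-x)^3<1-2x\le1-c/d$, which proves (11).

Now put the cubic scheme on $[d]^s$ on the complete clusters, with $\beta=d^{s-2}$. For each residual node $z$, add $\beta$ independent copies of the following construction. Take polynomials $g_1,\dots,g_s$ of degree less than $d$ that share their coefficients in degrees $c,\dots,d-1$ and are otherwise independent. Node $z$ stores the $d-c$ shared coefficients. Node $(i,a)$ stores $g_i(\omega_a)$ and sends it when helping $z$.

Residual nodes are repaired by interpolation, so they have deficiency zero. Nodes in complete clusters recover their cubic symbols, so we may give them deficiency $s_0\beta$.

A critical set sees at most $c$ values of each $g_i$. These values and the shared coefficients are jointly independent. Thus the added values exactly cancel the deficiencies in $\nu$, and
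$$\frac{\nu(B)}\beta=d^2\Big(1-\prod_{i\le s}(1-b_i/d)\Big)+b_{s+1}(d-c).$$
By (11),
$$\frac{\nu(B)}\beta-\Phi^*=b_{s+1}\,d\Big(1-\frac cd-\prod_{i\le s}(1-b_i/d)\Big)>0.$$
Lemma 6 now applies. This proves the "only if" part of Theorem 2.

## 6. Theorem 2: the optimal cases

### 6.1 Cases (a) and (c)

If $s\le3$ and $s_0=0$, apply Theorem A. In the other instances of (a) and (c), we have $k\le\min(s,3)$. Restrict the code to $\min(s,3)$ complete clusters. This leaves $\Phi^*=d^2(1-(1-1/d)^k)$ unchanged, so Theorem A applies again.

### 6.2 Case (b)

Let $s=4$ and $s_0=0$, and take any exact-repair code. Scale entropies so that $\beta=1$. We must show $M\le\Phi^*$.

We identify nodes with their contents. All entropies below are averaged over a uniformly random permutation of the clusters and independent uniform permutations within each cluster. For a node $x$, put
$$\delta=d-H(x)\ge0,\qquad\rho=1-2/d.$$

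Let $S$ be a set of nodes in a cluster not containing $x$, and let $Z$ be a set of nodes outside that cluster. Then
$$H(x\mid S,Z)\le(1-|S|/d)\,\big(H(x\mid Z)+\delta\big). \tag{12}$$
To see this, let $Y$ be the $d$ messages from that cluster to $x$. By (8),
$$H(x\mid S,Z)\le H(Y\mid Y_S,Z)\le(1-|S|/d)\,H(Y\mid Z).$$
Also $H(Y\mid Z)\le H(x\mid Z)+H(Y\mid x)$, and $H(Y\mid x)=H(Y)-H(x)\le\delta$. This proves (12). Taking $Z=\emptyset$ gives $H(x\mid S)\le d-|S|$.

Let $u,u'$ be distinct nodes in the first cluster and $v,v'$ distinct nodes in the second. Let $x$ lie in the third cluster and $y$ in the fourth.

**The case $k=5$.** Apply (12) repeatedly, conditioning on $u,u'$ last:
$$\begin{aligned}
H(u,u')&\le2(d-\delta),\\
H(v\mid u,u')&\le\rho d,\\
H(x\mid v,u,u')&\le\rho(d-1+\delta),\\
H(y\mid x,v,u,u')&\le\rho\big((1-1/d)(d-1+\delta)+\delta\big).
\end{aligned}$$
These five nodes determine the file. The terms without $\delta$ sum to $d^2\big(1-\rho(1-1/d)^3\big)=\Phi^*$, so
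$$M\le\Phi^*+\delta\Big(1-\frac7d+\frac2{d^2}\Big).$$
The coefficient of $\delta$ is negative for $d=5,6$.

**The case $k=6$.** Put
$$h=H(v\mid u)=H(y\mid x),\qquad g=H(Y_{u'\to v},Y_{u'\to v'})\le2,\qquad J=H(u,u',v,v').$$

Given $u$ and $u'$, the messages from the other $d-2$ nodes of the first cluster determine $v$ and $v'$. Hence
$$J\le2(d-\delta)+(d-2)g. \tag{13}$$

Given $u$, the other $d-1$ messages from the first cluster to $v$ determine both $v$ and $Y_{u'\to v}$. Hence
$$H(Y_{u'\to v}\mid u,v)=H(v,Y_{u'\to v}\mid u)-h\le d-1-h,$$
and the same holds with $v'$ in place of $v$. Also $H(u'\mid Y_{u'\to v},Y_{u'\to v'})=d-\delta-g$. Expanding $J=H(v,v')+H(u\mid v,v')+H(u'\mid u,v,v')$ therefore gives
$$J\le2(d-\delta)+(d-2)+(d-\delta-g)+2(d-1-h). \tag{14}$$

Combine (13) and (14) with weights $1-\rho^2/2$ and $\rho^2/2$. The resulting coefficient of $g$ is positive, so we may replace $g$ by $2$:
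$$J\le4d-4-(2+\rho^2/2)\delta+\rho^2(d-1-h).$$
By (12),
$$H(x\mid u,u',v,v')\le\rho(\rho d+\delta),\qquad H(y\mid x,u,u',v,v')\le\rho\big(\rho(h+\delta)+\delta\big).$$
Add the last three inequalities. The terms in $h$ cancel. Since $\Phi^*=4d-4+\rho^2(2d-1)$, we obtain
$$M\le\Phi^*+\frac\delta2\Big(1-\frac{12}d+\frac4{d^2}\Big).$$
The coefficient of $\delta$ is negative for $6\le d\le11$. This completes the proof of Theorem 2. ∎

## 7. What remains open

Theorem 1 determines the limiting constant, but its construction is probabilistic, uses large fields and converges slowly. I do not know the true order of the error term. Theorem 2 decides when Cubic Codes are optimal, but it does not determine the minimum FCRS bandwidth in the cases where they are beaten.

## References

1. S. Sahraei and M. Gastpar, *Increasing availability in distributed storage systems via clustering*, arXiv:1710.02653.
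2. A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran, *Network coding for distributed storage systems*, IEEE Trans. Inf. Theory 56 (2010).
3. K. V. Rashmi, N. B. Shah and P. V. Kumar, *Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction*, IEEE Trans. Inf. Theory 57 (2011).
4. I. Ahmad and C.-C. Wang, *When and by how much can helper node selection improve regenerating codes?*, arXiv:1401.4509.
5. G. M. Kamath, N. Prakash, V. Lalitha and P. V. Kumar, *Codes with local regeneration*, arXiv:1211.1932.
6. C. Tian, *Exact storage–repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes*, arXiv:2611.40189.
7. R. Rado, *A theorem on independence relations*, Quart. J. Math. 13 (1942). For the deficiency form, see J. Oxley, *Matroid Theory*, 2nd ed., Section 11.2.
8. V. Guruswami and M. Wootters, *Repairing Reed–Solomon codes*, Proc. STOC 2016.
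9. I. Tamo, M. Ye and A. Barg, *Optimal repair of Reed–Solomon codes: achieving the cut-set bound*, arXiv:1706.00112.
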